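\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\jac}[2]{\Big[\frac{#1}{#2}\Big]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{On the surjectivity of arboreal representations of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute Galois group of a number field acts on the binary tree formed by the roots of the iterates of a quadratic polynomial. The image is expected to be the full automorphism group of the tree for most polynomials, but this has been proved only in special families. We show unconditionally that, over every number field, the monic integral quadratic polynomials with full image form a set that is not thin, and in particular is Zariski dense. For example, $X^2+(x^2-y^2)X+y^2$ has full image over $\QQ$ for all coprime odd integers $x$ and $y$. We also prove that $X^2+c$ has full image over $\QQ$ for every negative integer $c\equiv 1\pmod 4$.
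\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $K$ be a number field and let $g(X)=X^2+bX+e$ be a polynomial with integer coefficients. Write $g^n$ for its $n$-th iterate, and suppose that every $g^n$ is separable. The roots of $g^n$ form the $n$-th level of an infinite rooted binary tree $T$, in which $\alpha$ is joined to $g(\alpha)$. The Galois action on these roots gives the \emph{arboreal representation}
\[
\rho_{g,K}\colon \Gal(\overline K/K)\to \Aut(T).
\]
The following analogue of Serre's open image theorem for elliptic curves is a case of a conjecture of Jones, cf.~\cite{Jones-survey}.

\begin{conj}\label{C:Jones}
If the critical point of $g$ has infinite orbit and every $g^n$ is irreducible over $\QQ$, then the image of $\rho_{g,\QQ}$ has finite index in $\Aut(T)$.
\end{conj}

Odoni \cite{Odoni85} proved that the representation is surjective when $b$ and $e$ are indeterminates. Hilbert's irreducibility theorem lets one specialize $b$ and $e$ while keeping any finite number of levels maximal. It does not control all the levels at once, because $\Aut(T)$ has infinitely many maximal open subgroups. Odoni conjectured that a surjective specialization nevertheless exists in every degree. This is now known over number fields \cite{Looper, Benedetto-Juul, Kadets, Specter}, and it fails over some other Hilbertian fields \cite{Dittmann-Kadets}.

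These existence theorems leave open whether the surjective specializations are Zariski dense, even in degree $2$. In the unconditional families known to us, either $0$ has finite orbit, as in \cite{Jones08}, or its orbit meets that of the critical point, as in \cite{Stoll}. Each such relation confines $(b,e)$ to a curve.

Our principal aim is to answer this question in degree $2$. We also establish Conjecture~\ref{C:Jones}, with index $1$, for a new congruence class of polynomials $X^2+c$. We do not prove Conjecture~\ref{C:Jones} in general.

\subsection*{Notation}
A statement that $\rho_{g,K}$ is surjective includes the assertion that all the iterates of $g$ are separable. We write $\ord_p$ for the $p$-adic valuation and $(\,\cdot\,,\,\cdot\,)_v$ for the Hilbert symbol at a place $v$ of $\QQ$. We use the following facts from \cite[Chapter~III]{Serre-course}.
\begin{itemize}
\item We have $\prod_v(s,t)_v=1$ for all $s,t\in\QQ^\times$.
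\item If $p$ is odd and $w\in\ZZ_p^\times$, then $(t,w)_p=\big(\frac{w}{p}\big)^{\ord_p t}$.
\item For $w,w'\in\ZZ_2^\times$, we have $(w,w')_2=(-1)^{(w-1)(w'-1)/4}$ and $(2,w)_2=(-1)^{(w^2-1)/8}$.
\end{itemize}

\subsection{Zariski density}

Recall that a subset of $\QQ^2$ is \emph{thin} if it lies in a finite union of curves and of sets $\pi(Z(\QQ))$, where $Z$ is an irreducible surface over $\QQ$ and $\pi\colon Z\to\mathbb A^2_\QQ$ is dominant of degree at least $2$. Define
\[
\calS_K:=\big\{(b,e)\in\ZZ^2 : \rho_{X^2+bX+e,\,K}\text{ is surjective}\big\}.
\]
The next theorem is proved in \S\ref{S:thin}.

\begin{thm}\label{T:thin}
For every number field $K$, the set $\calS_K$ is not thin in $\QQ^2$. In particular, it is Zariski dense in the affine plane.
\end{thm}

The polynomials that we use are explicit. They are given by the following theorem, whose proof is in \S\ref{S:family}.

\begin{thm}\label{T:family}
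Let $x$ and $y$ be coprime odd integers. Let $D$ and $E$ be positive integers congruent to $1$ modulo $8$ such that
\begin{enumerate}
\item[(a)] $D$ and $E$ are non-zero squares modulo every prime dividing $xy$,
\item[(b)] $Ey^2\equiv 2\pmod D$ and $Dx^2\equiv 2\pmod E$.
\end{enumerate}
Then $\rho_{g,\QQ}$ is surjective for $g=X^2+(Dx^2-Ey^2)X+Ey^2$.
\end{thm}

\begin{example}
Conditions (a) and (b) are automatic when $D=E=1$. So $X^2+(x^2-y^2)X+y^2$ has a surjective representation over $\QQ$ for all coprime odd $x$ and $y$. This family is already Zariski dense.

The choice $x=y=1$ gives $X^2+1$, for which surjectivity is due to Stoll \cite{Stoll}. The choice $(x,y)=(3,1)$ gives $X^2+8X+1$. Here the orbit of $0$ is $0,1,10,181,\ldots$ and the critical orbit is $-4,-15,106,12085,\ldots$. Both are infinite, and they are disjoint since their large terms interlace.
\end{example}

\begin{remark}
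The usual way to prove that the $n$-th level is maximal is to find a prime that divides the $n$-th term of the critical orbit to an odd power and divides no earlier term. In general, the existence of such primes is known only under the $abc$ conjecture, cf.~\cite{GNT}.

The proof of Theorem~\ref{T:family} does not produce such primes. Given a hypothetical relation modulo squares among the terms of the critical orbit, we construct a quadratic character that detects the \emph{first} term of the relation. The character is supported on primes modulo which the orbit is constant from the next term on. Moduli of this kind were used by Stoll \cite{Stoll} for the polynomials $X^2+c$.
\end{remark}

\subsection{The polynomials $X^2+c$}

Building on work of Odoni \cite{Odoni88}, Stoll \cite{Stoll} proved that $X^2+c$ has a surjective representation over $\QQ$ in the following cases:
\begin{itemize}
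\item $c>0$ and $c\equiv 1$ or $2\pmod 4$,
\item $c<0$, $c\equiv 0\pmod 4$ and $-c$ is not a square.
\end{itemize}
Li \cite{Li20, Li21} has applied Stoll's method to negative $c\equiv 3\pmod 4$, where the index need not be $1$, and to certain sparse sets of other negative integers. In \S\ref{S:unicritical}, we treat all the remaining negative odd integers.

\begin{thm}\label{T:unicritical}
If $c$ is a negative integer with $c\equiv 1\pmod 4$, then $\rho_{X^2+c,\,\QQ}$ is surjective.
\end{thm}

\begin{remark}
Three classes remain open in general: positive $c\equiv 0$, positive $c\equiv 3$, and negative $c\equiv 2$ modulo $4$. They include the well-known example $X^2+3$. These are the residue classes of $0$, $-1$ and $-2$, the three integers for which the critical orbit is finite, and our argument does not apply to them.
\end{remark}

\section{The characters $\psi_j$}\label{S:characters}

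Let $g=X^2+bX+e\in\ZZ[X]$. Its critical orbit is the sequence $u_n:=g^n(-b/2)$. Define
\[
\delta_1:=-u_1\quad\text{and}\quad \delta_n:=u_n\ \text{ for } n\geq 2.
\]
We begin with a standard criterion, cf.~\cite{Odoni88, Stoll}.

\begin{prop}[Odoni, Stoll]\label{P:criterion}
Suppose that the $\delta_n$ are non-zero and that $\prod_{n\in I}\delta_n$ is a non-square in $K$ for every non-empty finite set $I$ of positive integers. Then $\rho_{g,K}$ is surjective.
\end{prop}
\begin{proof}
We have $\disc(g-\alpha)=4(\alpha-u_1)$. Factoring $g^n$ as the product of the $g-\alpha$ over the roots $\alpha$ of $g^{n-1}$ gives
\[
\disc(g^n)=\disc(g^{n-1})^2\prod_\alpha 4(\alpha-u_1)=4^{2^{n-1}}\disc(g^{n-1})^2\,\delta_n .
\]
So each $g^n$ is separable, and the sign of the Galois action on its roots is the character of $K(\sqrt{\delta_n})/K$.

Let $T_n$ be the truncation of $T$ at level $n$. The group $\Aut(T_n)$ is an $n$-fold wreath product of groups of order $2$, so it is a $2$-group generated by $n$ elements. The signs of its actions on the levels $1,\ldots,n$ define a homomorphism $\Aut(T_n)\to\{\pm1\}^n$. By hypothesis, the Galois group maps onto $\{\pm1\}^n$. Thus $\{\pm1\}^n$ is the Frattini quotient of $\Aut(T_n)$, and the Galois group maps onto $\Aut(T_n)$. The proposition follows since the image of $\rho_{g,K}$ is closed.
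\end{proof}

For the rest of this section, fix $x$, $y$, $D$, $E$ and $g$ as in Theorem~\ref{T:family}. Set $A:=Dx^2$ and $B:=Ey^2$, so that $b=A-B$ and $e=B$. Since $b\equiv 0$ and $e\equiv 1\pmod 8$, the $u_n$ are integers, and for $n\geq1$ we have
\begin{equation}\label{E:mod 8}
u_n\equiv
\begin{cases}
1 \pmod 8 & \text{if $n=1$},\\
2 \pmod 8 & \text{if $n$ is even},\\
5 \pmod 8 & \text{if $n\geq 3$ is odd}.
\end{cases}
\end{equation}
In particular, they are non-zero.

Define the polynomials
\[
P(X):=g(X)+X+b=X^2+(b+1)X+A,\qquad Q(X):=g(X)-X=X^2+(b-1)X+B.
\]
The identity $g(Y)-g(X)=(Y-X)(Y+X+b)$, with $Y=g(X)$, shows that
\begin{equation}\label{E:QP}
Q(g(X))=Q(X)P(X).
\end{equation}
For $j\geq 1$, let $v_j:=-b-u_j$ be the second preimage of $u_{j+1}$ under $g$. We have $-v_j\equiv u_j\pmod 8$, so $v_j\neq 0$. Define
\begin{equation}\label{E:W}
W_j:=u_{j+1}-v_j=P(u_j)=Q(v_j).
\end{equation}

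\begin{lemma}\label{L:basic}
Take any $j\geq 1$.
\begin{enumerate}
\item[(i)] The integer $W_j$ is odd and positive.
\item[(ii)] We have $(u_j,W_j)_2=1$ and $(v_j,W_j)_2=-1$.
\item[(iii)] We have $u_j\equiv 1\pmod D$ and $v_j\equiv -1\pmod E$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{E:mod 8}), we have $W_1\equiv 3\pmod 8$ and $W_j\equiv 7\pmod 8$ for $j\geq 2$.

The integers $c_n:=u_n+b/2$ satisfy $c_{n+1}=c_n^2+c_1$ and $W_j=c_j+c_{j+1}$. Also $c_1\equiv 1\pmod 4$. If $c_1>0$, then every $c_n$ with $n\geq 1$ is positive. Otherwise $c_1\leq -3$, and induction gives $c_n\geq 2|c_1|$ for $n\geq 2$. In both cases $W_j>0$, which proves (i).

Let $t$ be $u_j$ or $-v_j$. If $j$ is odd, then $t\equiv 1\pmod 4$. If $j$ is even, then $t/2\equiv 1\pmod 4$ and $W_j\equiv 7\pmod 8$. So $(t,W_j)_2=1$ in either case. Part (ii) follows since $(-1,W_j)_2=-1$.

By condition (b), we have $g\equiv (X-1)^2+1\pmod D$ and $g\equiv (X+1)^2-1\pmod E$. The critical point is therefore fixed, and equal to $1$ modulo $D$ and to $-1$ modulo $E$. Since $b\equiv 2\pmod E$, this gives (iii).
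\end{proof}

For each $j\geq 1$, we define the quadratic character
\[
\psi_j\colon \QQ^\times/(\QQ^\times)^2\to\{\pm 1\},\qquad t\mapsto\prod_{p\mid W_j}(t,W_j)_p .
\]
On integers coprime to $W_j$, it is the Jacobi symbol modulo $W_j$. We use Hilbert symbols because the $u_n$ may have factors in common with $W_j$.

\begin{lemma}\label{L:first}
We have $\psi_j(u_j)=1$ and $\psi_j(v_j)=-1$.
\end{lemma}
\begin{proof}
Since $W_j$ is odd and positive, the product formula gives
\begin{equation}\label{E:flip}
\psi_j(t)=(t,W_j)_2\prod_{p\nmid 2W_j}\leg{W_j}{p}^{\ord_p t}.
\end{equation}
By Lemma~\ref{L:basic}(ii), it suffices to show that the product over $p$ in (\ref{E:flip}) equals $1$ for $t=u_j$ and for $t=v_j$.

\smallskip
\noindent$\bullet$ Take $t=u_j$, and let $p$ be an odd prime dividing $u_j$. Then $W_j\equiv Dx^2\pmod p$ by (\ref{E:W}), and $p\nmid D$ by Lemma~\ref{L:basic}(iii). If $p\nmid x$, then $p\nmid W_j$ and $\big(\frac{W_j}{p}\big)=\big(\frac{D}{p}\big)$. If $p\mid x$, then $p$ is omitted from the product, and $\big(\frac{D}{p}\big)=1$ by condition (a). The product in (\ref{E:flip}) is thus
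\[
\prod_{p\nmid 2D}\leg{D}{p}^{\ord_p u_j}=\prod_{p\nmid 2D}(u_j,D)_p=\prod_{p\mid D}(u_j,D)_p=1.
\]
The second equality holds because $D$ is a square in $\RR$ and in $\QQ_2$. The third holds because $u_j\equiv 1\pmod D$.

\smallskip
\noindent$\bullet$ Take $t=v_j$. For an odd prime $p\mid v_j$, we have $W_j\equiv Ey^2\pmod p$ and $p\nmid E$. The same reasoning shows that the product in (\ref{E:flip}) is $\prod_{p\mid E}(v_j,E)_p$. Since $v_j\equiv -1\pmod E$, this is the Jacobi symbol $\big(\frac{-1}{E}\big)=1$.
\end{proof}

\begin{lemma}\label{L:later}
We have $\psi_j(u_n)=-1$ for all $n>j$.
\end{lemma}
\begin{proof}
Set $Y_i:=g^i(v_j)$, so that $Y_0=v_j$ and $Y_i=u_{j+i}$ for $i\geq 1$. Fix a prime $p\mid W_j$. By Lemma~\ref{L:first}, it is enough to prove that $(Y_i,W_j)_p$ does not depend on $i\geq 0$. Since $p$ divides $Q(v_j)=g(v_j)-v_j$, we have $Y_i\equiv v_j\pmod p$ for all $i$.

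\smallskip
\noindent$\bullet$ Suppose that $p\nmid v_j$. Then each $Y_i/Y_0$ is a square in $\QQ_p$, and we are done.

\smallskip
\noindent$\bullet$ Suppose that $p\mid v_j$. Then $p\mid B$ by (\ref{E:W}) and $p\nmid E$ by Lemma~\ref{L:basic}(iii). So $p\mid y$, and hence $p\nmid x$. By condition (a), $A$ is the square of a unit of $\ZZ_p$ and $B=z^2$ for some $z\in\QQ_p^\times$. Choose the sign of $z$ so that $\kappa:=2z+1-b$ is non-zero.

For every $i$ we have $P(Y_i)\equiv A\pmod p$, so $P(Y_i)$ is a non-zero square in $\QQ_p$. From (\ref{E:QP}) and $Q(Y_0)=W_j$, we deduce that $Q(Y_i)\in W_j\cdot(\QQ_p^\times)^2$ for all $i\geq 0$. The identity
\[
\kappa Y_i+Q(Y_i)=(Y_i+z)^2
\]
shows that $(\kappa Y_i,Q(Y_i))_p=1$. Therefore $(Y_i,W_j)_p=(\kappa,W_j)_p$, which is independent of $i$.
\end{proof}

\section{Proof of Theorem~\ref{T:family}}\label{S:family}

Keep the notation of \S\ref{S:characters}. We verify the hypothesis of Proposition~\ref{P:criterion} with $K=\QQ$. Suppose that $\prod_{n\in I}\delta_n$ is a square in $\QQ$ for a non-empty finite set $I$, and let $N$ be the least element of $I$.

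By (\ref{E:mod 8}), we have $(\delta_1,-1)_2=-1$ and $(\delta_n,-1)_2=1$ for all $n\geq 2$. So $N\geq 2$, and $\delta_n=u_n$ for all $n\in I$.

Now consider the character $\psi:=\psi_{N-1}\psi_N$. Lemmas~\ref{L:first} and~\ref{L:later} give
\[
\psi(u_N)=(-1)\cdot 1=-1\quad\text{and}\quad \psi(u_n)=(-1)\cdot(-1)=1\ \text{ for } n>N.
\]
Hence $\psi\big(\prod_{n\in I}\delta_n\big)=-1$, which is impossible for a square. The $\delta_n$ are thus independent in $\QQ^\times/(\QQ^\times)^2$, and $\rho_{g,\QQ}$ is surjective.

\section{Proof of Theorem~\ref{T:thin}}\label{S:thin}

We use the coordinates $(A,B)=(b+e,e)$ on the plane. Fix a thin set $\Omega\subseteq\QQ^2$. We will find $x,y,D,E$ as in Theorem~\ref{T:family} such that $(Dx^2,Ey^2)\notin\Omega$ and such that the $\delta_n$ stay independent modulo squares in $K$.

We first deal with the field $K$.

\begin{lemma}\label{L:field}
There is an odd positive integer $R$, and there are classes $x_0,y_0\in(\ZZ/R\ZZ)^\times$, with the following property. If $x,y,D,E$ are as in Theorem~\ref{T:family} and
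\[
(x,y,D,E)\equiv(x_0,y_0,1,1)\pmod R,
\]
then $\rho_{g,K}$ is surjective.
\end{lemma}
\begin{proof}
There are only finitely many squarefree integers $t\neq 1$ that are squares in $K$. For each of them, choose a large prime $r=r_t$ with $\big(\frac{t}{r}\big)=-1$, taking distinct primes for distinct $t$. Let $R$ be the product of these primes.

By Weil's bound for character sums, there are $r/16+O(\sqrt r)$ elements $a\in\FF_r$ for which
\[
a+2,\qquad 2-a,\qquad a-1,\qquad -a-1
\]
are all non-zero squares. Fix such an $a$, and choose $x_0$ and $y_0$ modulo $r$ so that
\[
x_0^2=(a+2)(a-1)\quad\text{and}\quad y_0^2=(2-a)(-a-1).
\]
Under the congruences of the lemma, we have $g\equiv (X+a)^2-2-a\pmod r$. Thus $\delta_1\equiv a+2$, and $\delta_n\equiv 2-a$ for all $n\geq 2$. Every $\delta_n$ is then a square in $\QQ_r$, so no product of the $\delta_n$ lies in $t\cdot(\QQ^\times)^2$.

It follows that a product of the $\delta_n$ which is a square in $K$ is already a square in $\QQ$. We showed in \S\ref{S:family} that no non-empty product $\prod_{n\in I}\delta_n$ is a square in $\QQ$. Proposition~\ref{P:criterion} now applies.
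\end{proof}

Let $Z_1,\ldots,Z_m$ be the surfaces that occur in the description of $\Omega$ as a thin set. Their function fields $F_1,\ldots,F_m$ are finite extensions of $F:=\QQ(A,B)$ of degree at least $2$, where $A$ and $B$ are now indeterminates.

Choose a prime $D$ that splits completely in $\QQ(\zeta_{8R},2^{1/4})$, and then a prime $E$ that splits completely in $\QQ(\zeta_{8RD},2^{1/4},D^{1/4})$. Each $F_i$ contains only finitely many quadratic extensions of $F$. So by taking $D$ and $E$ large, we may assume that none of $DA$, $EB$ and $DEAB$ is a square in any $F_i$.

The map $\phi(x,y)=(Dx^2,Ey^2)$ corresponds to the biquadratic extension
\[
L:=F\big(\sqrt{A/D},\sqrt{B/E}\big)
\]
of $F$. Our choice of $D$ and $E$ ensures that $L$ is linearly disjoint from each $F_i$. Hence $F_i\otimes_F L$ is a field of degree at least $2$ over $L$, and $\phi^{-1}(\Omega)$ is a thin subset of $\QQ^2$. A theorem of Cohen says that a thin subset of $\QQ^2$ contains $O(H^{3/2}\log H)$ integral points of $[1,H]^2$, cf.~\cite[\S3.4]{Serre-topics}.

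By construction, we have $D\equiv E\equiv 1\pmod{8R}$ and $E\equiv 1\pmod D$, and there are integers $s$ and $s'$ with
\[
Es^4\equiv 2\pmod D\quad\text{and}\quad Ds'^4\equiv 2\pmod E.
\]
Consider the pairs of distinct odd primes $x,y\leq H$ satisfying
\[
(x,y)\equiv(1,s^2)\pmod D,\qquad (x,y)\equiv(s'^2,1)\pmod E,\qquad (x,y)\equiv(x_0,y_0)\pmod R.
\]
These pairs satisfy condition (b) of Theorem~\ref{T:family}. The primes $x$ and $y$ are non-zero squares modulo $D$ and $E$, so condition (a) follows from quadratic reciprocity. By Lemma~\ref{L:field}, each pair gives a polynomial $g$ with $\rho_{g,K}$ surjective.

The prime number theorem for arithmetic progressions shows that there are $\gg H^2/(\log H)^2$ such pairs. For $H$ large, one of them lies outside $\phi^{-1}(\Omega)$. Therefore $\calS_K$ is not contained in $\Omega$.

\section{Proof of Theorem~\ref{T:unicritical}}\label{S:unicritical}

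Fix an integer $c\leq -3$ with $c\equiv 1\pmod 4$, and let $g=X^2+c$. Its critical orbit is $u_n=c\gamma_n$, where
\[
\gamma_0=0\quad\text{and}\quad \gamma_{n+1}=c\gamma_n^2+1.
\]
We have $\gamma_1=1$ and $\gamma_n\leq -2$ for $n\geq 2$. Thus $\delta_n=|c\gamma_n|$ for all $n\geq 1$. Induction gives
\begin{equation}\label{E:gamma mod 8}
\gamma_n\equiv c+1\pmod 8\ \text{ for even } n\geq 2,\qquad \gamma_n\equiv 5\pmod 8\ \text{ for odd } n\geq 3.
\end{equation}
For even $n\geq 4$, we have $\gamma_{n-1}^2\equiv 9\pmod{16}$ and hence $\gamma_n\equiv\gamma_2+8\pmod{16}$. So in $\ZZ_2$,
\begin{equation}\label{E:gamma ratio}
\gamma_n/\gamma_2\equiv 5\pmod 8\quad\text{for even } n\geq 4.
\end{equation}
The recursion also shows that, for all positive integers $m$, $n$, $i$ and $j$,
\begin{equation}\label{E:shift}
\gamma_{n+m}\equiv\gamma_m\pmod{\gamma_n^2}\qquad\text{and}\qquad \gamma_{i+m}\equiv\gamma_{j+m}\pmod{\gamma_i+\gamma_j}.
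\end{equation}

\subsection{Primitive parts}\label{SS:primitive}
The following reduction is due to Odoni and Stoll \cite{Odoni88, Stoll}. For $n\geq 1$, define
\[
\beta_n:=\prod_{d\mid n}\gamma_d^{\mu(n/d)}.
\]
Let $p$ be a prime dividing some $\gamma_n$ with $n\geq 1$, and let $t>1$ be the least such index. Then $0$ has exact period $t$ under the map $z\mapsto cz^2+1$ of $\FF_p$. Hence
\begin{equation}\label{E:period}
\gamma_m\equiv\gamma_{m'}\pmod p\quad\text{if and only if}\quad m\equiv m'\pmod t.
\end{equation}
By (\ref{E:shift}), we have $\ord_p\gamma_n=\ord_p\gamma_t$ for all positive multiples $n$ of $t$. So $\ord_p\beta_n$ is positive for $n=t$ and is zero otherwise.

The $\beta_n$ are therefore pairwise coprime integers. They are coprime to $c$, since $\gamma_n\equiv 1\pmod c$ for $n\geq 1$. We have $\delta_n=|c|\prod_{d\mid n}|\beta_d|$, and $|c|\equiv 3\pmod 4$ is not a square. By Proposition~\ref{P:criterion}, it thus suffices to prove that $|\beta_n|$ is not a square for any $n\geq 2$.

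\subsection{Some Jacobi symbols}
For coprime non-zero integers $u$ and $w$, let $\big[\frac{u}{w}\big]$ be the Jacobi symbol of $u$ modulo the odd part of $|w|$. The product formula gives
\begin{equation}\label{E:reciprocity}
\jac{u}{w}\jac{w}{u}=(u,w)_2\,(u,w)_\infty .
\end{equation}

\begin{lemma}\label{L:rules}
Let $M=\gamma_i+\gamma_j$ with $1\leq i<j$, and take $n\geq 2$ with $\gcd(n,i,j)=1$. In each of the following cases, $M$ is coprime to $\gamma_n$, we have $\big[\frac{-1}{M}\big]=1$, and the stated formula holds.
\begin{enumerate}
\item[(i)] If $i\geq 2$ and $j-i$ is odd, then $\big[\frac{\gamma_n}{M}\big]=-\big[\frac{M}{\gamma_n}\big]$.
\item[(ii)] If $i=1$ and $j$ is even, then $\big[\frac{\gamma_n}{M}\big]=(-1)^n\big[\frac{M}{\gamma_n}\big]$.
\item[(iii)] If $i=1$ and both $j$ and $n$ are odd, then $\big[\frac{\gamma_n}{M}\big]=\big[\frac{M}{\gamma_n}\big]$.
\end{enumerate}
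\end{lemma}
\begin{proof}
In each case, at least one of $M$ and $\gamma_n$ is odd. Suppose that an odd prime $p$ divides both, and let $t>1$ be as in (\ref{E:period}). Then $t\mid n$. We have $\gamma_{i+1}\equiv\gamma_{j+1}\pmod p$, so $t\mid j-i$. Hence $2\gamma_i\equiv M\equiv 0\pmod p$, and $t\mid i$. This contradicts $\gcd(n,i,j)=1$.

The integer $M$ is negative. By (\ref{E:gamma mod 8}), it is congruent modulo $8$ to $c+6$, $c+2$ and $6$ in the three cases respectively. So the odd part of $|M|$ is $1$ modulo $4$, which gives $\big[\frac{-1}{M}\big]=1$. We also have $(\gamma_n,M)_\infty=-1$.

If $n$ is odd, then $\gamma_n\equiv 5\pmod 8$ and $(\gamma_n,M)_2=(-1)^{\ord_2M}$. Now let $n$ be even. In case (i), the pair $(\gamma_n,M)$ is $(2,7)$ or $(6,3)$ modulo $8$, so $(\gamma_n,M)_2=1$. In case (ii), it is $(2,3)$ or $(6,7)$ modulo $8$, so $(\gamma_n,M)_2=-1$. The formulas follow from (\ref{E:reciprocity}).
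\end{proof}

Stoll's argument needs $-1$ to be a non-square modulo $\gamma_k+\gamma_{k+1}$. Lemma~\ref{L:rules} shows that the Jacobi symbol of $-1$ cannot establish this for our $c$. We will instead use moduli for which the orbit becomes periodic later, with period $1$ or $3$. Their symbols are evaluated by repeated reciprocity, in the manner of Terjanian \cite{Terjanian}.

Define $M_j:=\gamma_j+\gamma_{j+3}$.

\begin{lemma}\label{L:period three}\hfill
\begin{enumerate}
\item[(i)] If $j\geq 1$ is coprime to $6$, then $\big[\frac{\gamma_n}{M_j}\big]=1$ for all $n>j$.
\item[(ii)] If $n\geq 5$ and $n\equiv 2\pmod 3$, then $\big[\frac{\gamma_n}{M_3}\big]=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use (\ref{E:shift}) and Lemma~\ref{L:rules} throughout.

Since $|\gamma_3|\equiv 3\pmod 8$, we have $\big[\frac{2}{\gamma_3}\big]=-1$. Both Hilbert symbols in (\ref{E:reciprocity}) equal $-1$ for the pair $(\gamma_2,\gamma_3)$, so $\big[\frac{\gamma_2}{\gamma_3}\big]=\big[\frac{\gamma_3}{\gamma_2}\big]=1$. Moreover,
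\[
\jac{1+\gamma_2}{\gamma_3}=-\jac{\gamma_3}{1+\gamma_2}=-\jac{-1}{1+\gamma_2}=-1.
\]
Reducing indices modulo $3$, we obtain
\begin{equation}\label{E:mod gamma3}
\jac{\gamma_i}{\gamma_3}=1\quad\text{and}\quad\jac{\gamma_i+\gamma_{i'}}{\gamma_3}=-1\qquad\text{whenever } 3\nmid ii'.
\end{equation}

For $n>j$, the class of $\gamma_n$ modulo $M_j$ depends only on $n$ modulo $3$. So for (i), we need only consider $n=j+1$, $j+2$ and $j+3$.

\smallskip
\noindent$\bullet$ Suppose that $j=1$. Then
\[
\jac{\gamma_2}{M_1}=\jac{M_1}{\gamma_2}=1,\qquad
\jac{\gamma_3}{M_1}=-\jac{M_1}{\gamma_3}=1,\qquad
\jac{\gamma_4}{M_1}=\jac{-1}{M_1}=1.
\]

\noindent$\bullet$ Suppose that $j\geq 5$. Using (\ref{E:mod gamma3}) for the last step of each line, we have
\begin{align*}
\jac{\gamma_{j+1}}{M_j}&=-\jac{\gamma_2+\gamma_j}{\gamma_{j+1}}=\jac{\gamma_{j+1}}{\gamma_2+\gamma_j}=\jac{\gamma_3}{\gamma_2+\gamma_j}=-\jac{\gamma_2+\gamma_j}{\gamma_3}=1,\\
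\jac{\gamma_{j+2}}{M_j}&=-\jac{1+\gamma_j}{\gamma_{j+2}}=-\jac{\gamma_{j+2}}{1+\gamma_j}=-\jac{\gamma_3}{1+\gamma_j}=-\jac{1+\gamma_j}{\gamma_3}=1,\\
\jac{\gamma_{j+3}}{M_j}&=\jac{\gamma_j}{M_j}=-\jac{\gamma_3}{\gamma_j}=\jac{\gamma_j}{\gamma_3}=1.
\end{align*}
In the third line, we applied (\ref{E:reciprocity}) to the coprime integers $\gamma_3$ and $\gamma_j$, which are negative and congruent to $1$ modulo $4$. This proves (i).

\smallskip
For (ii), it suffices to take $n=5$. Since $\gamma_5\equiv\gamma_3\equiv-1\pmod{1+\gamma_3}$, we have
\[
\jac{\gamma_5}{M_3}=-\jac{1+\gamma_3}{\gamma_5}=-\jac{\gamma_5}{1+\gamma_3}=-\jac{-1}{1+\gamma_3}=-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:detect}
For each $k\geq 3$, there is a non-zero integer $M$, coprime to every $\gamma_n$ with $n\geq 1$, and a sign $\epsilon\in\{\pm1\}$ such that
\[
\jac{\gamma_k}{M}=-\epsilon\qquad\text{and}\qquad\jac{\gamma_n}{M}=\epsilon\ \text{ for all } n\geq 2k.
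\]
\end{lemma}
\begin{proof}
In each case below, the coprimality follows from Lemma~\ref{L:rules}.

\smallskip
\noindent$\bullet$ Suppose that $k$ is odd. Take $M=\gamma_{k+1}+\gamma_{k+2}$. For $n\geq k+2$, we have $\gamma_n\equiv-\gamma_{k+1}\pmod M$, and so
\[
\jac{\gamma_n}{M}=\jac{\gamma_{k+1}}{M}=-\jac{M}{\gamma_{k+1}}=-1.
\]
On the other hand,
\[
\jac{\gamma_k}{M}=-\jac{1+\gamma_2}{\gamma_k}=\jac{\gamma_k}{1+\gamma_2}=\jac{-1}{1+\gamma_2}=1.
\]

\noindent$\bullet$ Suppose that $k\equiv 0$ or $4\pmod 6$. Take $M=M_{k+1}$. Lemma~\ref{L:period three}(i) gives $\big[\frac{\gamma_n}{M}\big]=1$ for $n\geq 2k$. Since $k$ is even, it also gives
\[
\jac{\gamma_k}{M}=-\jac{M_1}{\gamma_k}=-\jac{\gamma_k}{M_1}=-1.
\]

\noindent$\bullet$ Suppose that $k\equiv 2\pmod 6$, so $k\geq 8$. Take $M=M_{k+3}$. Since $2k>k+3$, Lemma~\ref{L:period three}(i) gives $\big[\frac{\gamma_n}{M}\big]=1$ for $n\geq 2k$. By Lemma~\ref{L:period three}(ii),
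\[
\jac{\gamma_k}{M}=-\jac{M_3}{\gamma_k}=\jac{\gamma_k}{M_3}=-1.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Take any $n\geq 2$. We show that $|\beta_n|$ is not a square. This is clear for $n=2$, since $|\beta_2|=|c+1|\equiv 2\pmod 4$.

Now assume that $n\geq 3$. Let $m$ be the product of the primes dividing $n$, and set $k:=n/m$. Then
\[
\beta_n=\prod_{d\mid m}\gamma_{kd}^{\pm1},
\]
and the number of factors is even. The sum of $\mu(n/d)$ over the even divisors $d$ of $n$ is zero. So the product is unchanged if every $\gamma_{kd}$ with $kd$ even is replaced by $\gamma_{kd}/\gamma_2$.

\smallskip
\noindent$\bullet$ Suppose that $k=1$. All the factors except $\gamma_1$ are negative, so $\beta_n<0$. By (\ref{E:gamma mod 8}) and (\ref{E:gamma ratio}), we have $\beta_n\equiv 1\pmod 4$. Thus $|\beta_n|\equiv 3\pmod 4$.

\smallskip
\noindent$\bullet$ Suppose that $k=2$. Then $\beta_n>0$, and it is a product of an odd number of terms $(\gamma_{2d}/\gamma_2)^{\pm1}$ with $d>1$. By (\ref{E:gamma ratio}), we have $\beta_n\equiv 5\pmod 8$.

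\smallskip
\noindent$\bullet$ Suppose that $k\geq 3$. Again $\beta_n>0$. With $M$ and $\epsilon$ as in Lemma~\ref{L:detect}, the factor $\gamma_k$ has symbol $-\epsilon$ and each of the remaining factors, which are odd in number, has symbol $\epsilon$. Thus $\big[\frac{\beta_n}{M}\big]=-1$.

\smallskip
In every case $|\beta_n|$ is not a square. By \S\ref{SS:primitive}, the representation $\rho_{X^2+c,\,\QQ}$ is surjective.

\end{document}
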